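# Sharp and gap-free leave-one-out perturbation, and spectral clustering at logarithmic separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Zhou bounded the change in a singular subspace when one column is added. They deduced that spectral clustering with $k$ clusters has error $\exp(-(1-o(1))\Delta^2/8)$ when the squared separation $\Delta^2$ dominates a power of $k$. We replace their perturbation bound by matching upper and lower bounds, and prove a second leave-one-out theorem that needs no spectral gap. For balanced Gaussian mixtures of $n$ points in dimension $p\le n$, we weaken their condition $\Delta^2\gg k^7$ to $\Delta^2\gg\log k+k\sqrt{p/n}$, for the same algorithm. We also improve both of their sub-Gaussian theorems. A tuning-free variant attains the exponent $\Delta^4/(8(\Delta^2+2kp/n))$ in high dimension, for arbitrary centres. Two counterexamples show that the unmodified algorithm cannot match this variant.

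## 1. Known results and new results

Throughout, $c,C$ denote positive absolute constants, $\|\cdot\|$ is the Euclidean or operator norm, and $a\gg b$ means $a/b\to\infty$.

### 1.1 Adding one column

Let $Y\in\mathbb R^{p\times(n-1)}$ and $\hat Y=(Y,y)$. Let $\sigma_1^2\ge\dots\ge\sigma_p^2$ be the eigenvalues of $YY^T$, with orthonormal eigenvectors $u_j$. Let $P_r$ project onto the span of $u_1,\dots,u_r$, and put $\alpha_j=u_j^Ty$. Hats denote the same objects for $\hat Y$. For $1\le r<p$ with $\sigma_r>0$, set
$$y_\perp=(I-P_r)y,\qquad L=\sum_{j\le r}\frac{\alpha_j^2}{\sigma_j^2},\qquad \rho_*=\frac{\sigma_r-\sigma_{r+1}}{\|y_\perp\|}.$$
Zhang and Zhou [ZZ, Theorem 2.1] prove $\|\hat P_r-P_r\|_F\le4\sqrt{2L}/\rho_*$ when $\rho_*>2$. They leave its general sharpness open. The following theorem identifies the true size of the perturbation.

**Theorem 1.** Put
$$\gamma=\frac{\sigma_{r+1}^2+\|y_\perp\|^2}{\sigma_r^2},\qquad \Phi=\frac{\|y_\perp\|}{1+L}\Big(\sum_{j\le r}\frac{\alpha_j^2}{\sigma_j^4}\Big)^{1/2}.$$
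If $\gamma<1$, then
$$(1-\gamma)^{3/2}\,\Phi\ \le\ \tfrac1{\sqrt2}\|\hat P_r-P_r\|_F\ \le\ (1-\gamma)^{-1}\Phi .$$

If $\rho_*>1$, then $(1-\gamma)\sigma_r\ge(\rho_*-\rho_*^{-1})\|y_\perp\|$. Hence
$$\|\hat P_r-P_r\|_F\le\frac{\sqrt{2L}}{(\rho_*-\rho_*^{-1})(1+L)},$$
which is at most one third of the bound of [ZZ] whenever that bound applies.

For $\tau>0$, let $\phi_\tau(x)=\min(1,\tau/x)$, with $\phi_\tau(0)=1$. The matrix $\phi_\tau(YY^T)$ is a soft version of $I-P_r$. For it, no gap is needed.

**Theorem 2.** For all $Y$, $y$ and $0<\tau\le\tau_0$,
$$\phi_\tau(\hat Y\hat Y^T)\,y\ \in\ \operatorname{conv}\{(I-P_r)\,\phi_{\tau_0}(YY^T)\,y:\ 0\le r\le p\}.$$

### 1.2 Clustering

We observe $X_i=\theta_{z_i}+\xi_i\in\mathbb R^p$ for $i\le n$, with fixed labels $z_i\in[k]$ and $k\ge2$. In matrix form, $X=\Theta+E$. The noise vectors are independent and *sub-Gaussian*, meaning $\mathbb Ee^{\langle u,\xi_i\rangle}\le e^{\|u\|^2/2}$ for all $u$. *Gaussian* means $\xi_i\sim N(0,I_p)$. Normalising the noise level to 1 loses nothing, since the algorithms are scale invariant.

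The cluster $S_a=\{i:z_i=a\}$ has size $n_a$. Put $m=\min n_a$ and $M=\max n_a$, and assume $m\ge2$. Let $\kappa$ be the rank of $\Theta$ and $\lambda$ its smallest nonzero singular value. Define
$$\Delta=\min_{a\ne b}\|\theta_a-\theta_b\|,\qquad \rho=\frac{\lambda}{\sqrt n+\sqrt p},\qquad t=\min(n,\Delta^2).$$
The loss $\ell$ is the fraction of wrong labels, minimised over relabellings.

Let $G=X^TX$ have eigenvalues $\hat\lambda_1^2\ge\dots\ge\hat\lambda_n^2$ and eigenvectors $\hat v_j$. Both algorithms below return a global $k$-means minimiser for embedded points $y_1,\dots,y_n$.

* **Plain spectral clustering of rank $r$** uses $y_i=(\hat\lambda_j\hat v_j(i))_{j\le r}$. This is Algorithm 1 of [ZZ].
* **Shrunken spectral clustering** uses $y_i=\big((\hat\lambda_j^2-\hat\lambda_{k+1}^2)^{1/2}\hat v_j(i)\big)_{j\le k}$.

**Theorem 3.** In each of the following cases, $\delta\le c$ implies
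$$\mathbb E\ell\le\exp\Big(-(1-C\delta)\frac{\Delta^2}8\Big)+e^{-n}.\tag{1}$$

(a) Sub-Gaussian noise, plain algorithm with $r=\kappa$:
$$\delta=\sqrt\varepsilon+\rho^{-2},\qquad\varepsilon=\frac1{\Delta^2}\Big(\log k+\frac{M+\kappa+t+p/\rho^2}m\Big).$$

(b) Gaussian noise, plain algorithm with any $k\le r\le\min(p,n)$:
$$\delta=\sqrt\varepsilon,\qquad\varepsilon=\frac1{\Delta^2}\Big(\log k+\frac{M+\sqrt{n(p+t)}+p^2/n}m\Big).$$

(c) Sub-Gaussian noise, shrunken algorithm:
$$\delta=\sqrt\varepsilon,\qquad\varepsilon=\frac{n+p}{m\Delta^2}.$$

**Theorem 4.** Let the noise be Gaussian, and suppose that $\varepsilon:=\frac{n+\sqrt{np}}{m\Delta^2}+n^{-1/2}\le c$. Then the shrunken algorithm satisfies
$$\mathbb E\ell\le\exp\Big(-(1-C\sqrt\varepsilon)\frac{\Delta^4}{8(\Delta^2+2p/m)}\Big)+e^{-\sqrt n/2}.$$

Only Theorem 3(a) assumes a spectral gap. The next result shows that this assumption cannot be dropped, and neither can the term $p^2/n$ in 3(b).

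**Proposition 5.** For all large even $n$, there are mixtures of two equal clusters, with $\kappa=2$, on which the plain algorithm with $r=2$ has $\mathbb E\ell\ge1/(6n)$, in each of these settings:

(a) i.i.d. sub-Gaussian noise, $p\le3n$, $\rho\ge1/2$ and $\Delta^2=\sqrt n$;

(b) Gaussian noise, $\Delta^2=100\log n$ and $p=\lceil2000\,n\Delta\rceil$.

Part (b) shows that the condition $\Delta\gg p/n$, discussed in [ZZ, Section 4.4], is a real limitation of the plain algorithm.

### 1.3 Comparison with previous work

To my knowledge, the best previous conditions under which spectral clustering with general $k$ attains the exponent $(1-o(1))\Delta^2/8$ are those of [ZZ], which improved on [LZZ]. The table takes $M\le Cm$, $n\ge k^2$ and $n\to\infty$.

| Setting | [ZZ] requires | This paper requires |
|---|---|---|
| Sub-Gaussian, $\rho\to\infty$ | $\Delta^2\gg k^2(1+p/n)$ | $\Delta^2\gg\log k+kp/(n\rho^2)$ |
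| Gaussian, no gap | $\Delta^2\gg k^7(1+p/n)^2$, $n\gtrsim k^4$ | $\Delta^2\gg\log k+k\sqrt{p/n}+k(p/n)^2$ |
| Sub-Gaussian, no gap | $\Delta^2\gg k^4(1+p/n)$, $n\gtrsim k^4$, a tuned threshold | $\Delta^2\gg k(1+p/n)$, no tuning |

The first two rows concern identical estimators. For arbitrary cluster sizes, the gains in the three rows are at least of order $k$, $k^6$ and $k^3$.

The constant $1/8$ is minimax optimal [LZ]. For $p\ge k$, a squared separation of order $\log k$ is necessary for any method [EGV]. Thus the second row has the optimal dependence on $k$ when $k\le p\le n(\log k)^2/k^2$.

The main results for other algorithms, with balanced clusters, are as follows.

* The analysis of Lloyd's algorithm in [LZ] requires $\Delta^2\gtrsim k^2(1+kp/n)$.
* The semidefinite relaxation has error $\exp(-c\min(\Delta^2,m\Delta^4/p))$ when $\Delta^2\gtrsim k(1+\sqrt{p/n})$, with an unspecified constant $c$ [GV].
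* Exact $k$-means on the raw data achieves partial recovery when $\Delta^2\gtrsim\log k+\sqrt{pk\log k/n}$, without a sharp exponent [EGV].
* The exponent in Theorem 4 was known, and is optimal, for two symmetric components [N, AFW].

For equal cluster sizes and $k=o(\log n)$, Theorem 4 and Markov's inequality give exact recovery whenever $\Delta^2$ exceeds
$$4\Big(1+\sqrt{1+kp/(n\log n)}\Big)\log n$$
by a fixed factor larger than 1. This is the information-theoretic threshold, which Chen and Yang [CY] attained by semidefinite programming. Theorem 4 also bounds the error below that threshold.

**Scope.** As in [ZZ], $k$-means is solved exactly. The low-degree bounds of [CV] suggest that no polynomial-time method covers the whole range of Theorem 3(b). I do not prove that every term in every $\varepsilon$ is necessary. For strongly imbalanced clusters, see the different method of [DGMT].

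## 2. Proofs of Theorems 1 and 2

Evaluating $u_j^T\hat Y\hat Y^T\hat u_l$ in two ways gives the classical rank-one identity [BNS]
$$(\hat\sigma_l^2-\sigma_j^2)\,u_j^T\hat u_l=\alpha_j\hat\alpha_l.\tag2$$

**Proof of Theorem 1.** By Courant–Fischer, $\hat\sigma_{r+1}^2\le\sigma_{r+1}^2+\|y_\perp\|^2$. So for $j\le r<l$,
$$(1-\gamma)\sigma_j^2\le\sigma_j^2-\hat\sigma_l^2\le\sigma_j^2.$$
For $l>r$, identity (2) gives $\hat u_l^Ty_\perp=\hat\alpha_l(1+L_l)$, where
$$L_l=\sum_{j\le r}\frac{\alpha_j^2}{\sigma_j^2-\hat\sigma_l^2}\in\Big[L,\frac L{1-\gamma}\Big].$$
Let $s^2=\frac12\|\hat P_r-P_r\|_F^2=\sum_{j\le r<l}(u_j^T\hat u_l)^2$. Using (2) again,
$$s^2=\sum_{l>r}\frac{(\hat u_l^Ty_\perp)^2}{(1+L_l)^2}\sum_{j\le r}\frac{\alpha_j^2}{(\sigma_j^2-\hat\sigma_l^2)^2}.$$
Since $\|\hat P_r(I-P_r)\|\le s$, the sum $\sum_{l>r}(\hat u_l^Ty_\perp)^2$ lies between $(1-s^2)\|y_\perp\|^2$ and $\|y_\perp\|^2$. Therefore
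$$(1-s^2)(1-\gamma)^2\Phi^2\le s^2\le(1-\gamma)^{-2}\Phi^2.$$
Finally, $\Phi^2\le\gamma L/(1+L)^2\le\gamma$. Hence $s^2\ge(1-\gamma)^2\Phi^2/(1+\gamma)\ge(1-\gamma)^3\Phi^2$. ∎

**Proof of Theorem 2.** For $\mu>0$, define $q_\mu(x)$ by the following table.

| | $0\le x<\tau$ | $x\ge\tau$ |
|---|---|---|
| $\mu\ge\tau$ | $\frac{\mu-\tau}{\mu-x}$ | $1$ |
| $\mu<\tau$ | $0$ | $\frac\mu\tau\cdot\frac{x-\tau}{x-\mu}$ |

Each $q_\mu$ is nondecreasing with values in $[0,1]$. In all four cases,
$$\phi_\tau(\mu)-\phi_\tau(x)=-\frac{\mu-x}\mu\,\phi_\tau(x)\,q_\mu(x).$$
If $\hat\sigma_l=0$, then $\hat\alpha_l=0$, and we omit $l$ from the sums below. Otherwise put $\pi_l=\hat\alpha_l^2/\hat\sigma_l^2$. This is the squared last coordinate of the $l$th right singular vector of $\hat Y$, so $\sum\pi_l\le1$. By (2),
$$\begin{aligned}u_j^T\phi_\tau(\hat Y\hat Y^T)y&=\phi_\tau(\sigma_j^2)\alpha_j+\sum_l\big(\phi_\tau(\hat\sigma_l^2)-\phi_\tau(\sigma_j^2)\big)(u_j^T\hat u_l)\hat\alpha_l\\&=\phi_\tau(\sigma_j^2)\,\alpha_j\Big(1-\sum_l\pi_l\,q_{\hat\sigma_l^2}(\sigma_j^2)\Big).\end{aligned}$$
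The ratio $\phi_\tau/\phi_{\tau_0}$ is nonincreasing with values in $[0,1]$. So the last expression equals $\psi_j\phi_{\tau_0}(\sigma_j^2)\alpha_j$ with $0\le\psi_1\le\dots\le\psi_p\le1$. Put $\psi_0=0$ and $\psi_{p+1}=1$. The required convex weights are $\psi_{r+1}-\psi_r$. ∎

## 3. A deterministic inequality for $k$-means

Given points $y_1,\dots,y_n$, let $\mu_a$ be their mean over $S_a$. Put $w_i=y_i-\mu_{z_i}$, $W=(w_1,\dots,w_n)$ and $D_{ab}=\|\mu_a-\mu_b\|$. For $i\in S_a$ and $b\ne a$, put
$$\zeta_{ib}=\frac{\langle w_i,\mu_b-\mu_a\rangle}{D_{ab}},\qquad\zeta_i=\max_{b\ne a}(\zeta_{ib})_+.$$
Thus $y_i$ is closer to $\mu_b$ than to $\mu_a$ exactly when $\zeta_{ib}>D_{ab}/2$.

For a matrix $A$ with $n$ columns, let $\|A\|_{\mathcal S}$ be the largest operator norm of a column submatrix $A_S$, where $S$ is a true cluster or $|S|\le m$. Using this norm in place of $\|A\|$ is what permits logarithmic separation.

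**Lemma 6.** Let $0<\eta\le1/274$ and $0<D\le\min_{a\ne b}D_{ab}$. Suppose that
$$\|W\|_{\mathcal S}^2\le\eta mD^2,\qquad Z:=\sum_i\zeta_i^2\mathbf 1\{\zeta_i>D/8\}\le\eta mD^2.$$
Then every labelling $\hat z\in[k]^n$ whose $k$-means cost is at most that of $z$ satisfies
$$n\ell\le\frac2{\eta D^2}\sum_i\zeta_i^2\,\mathbf 1\{\zeta_i>(1-137\eta)D/2\}.$$

The first step expands the cost as in [GV]. The second compares with oracle centres, in the spirit of [LZ].

**Proof.** Write $\omega=\|W\|_{\mathcal S}^2$. Let $\hat S_b$ be the nonempty clusters of $\hat z$, with sizes $\hat n_b$, and let $n_{ab}=|S_a\cap\hat S_b|$. Define the projection $\hat\Pi$ by $\hat\Pi_{ij}=\mathbf 1\{\hat z_i=\hat z_j\}/\hat n_{\hat z_i}$, and put
$$T=\sum_{i,j:\,z_i\ne z_j}\hat\Pi_{ij}=\sum_{a,b}n_{ab}\Big(1-\frac{n_{ab}}{\hat n_b}\Big).$$
Let $a(b)$ maximise $n_{ab}$ over $a$, and let $R_b=\hat S_b\setminus S_{a(b)}$. Then $h:=\sum_b|R_b|\le T$.

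*Step 1: $h\le32\eta m$.* Put $\beta_b=\sum_a\frac{n_{ab}}{\hat n_b}\big(1-\frac{n_{ab}}{n_a}\big)$. There are at most $k$ estimated clusters, so
$$\sum_b\beta_b\le k-\sum_{a,b}\frac{n_{ab}^2}{n_a\hat n_b}=\sum_{a,b}\frac{n_{ab}}{n_a}\Big(1-\frac{n_{ab}}{\hat n_b}\Big)\le\frac Tm.$$
We claim that
$$\|W\mathbf 1_{\hat S_b}\|^2/\hat n_b\le2\omega\beta_b+6\omega|R_b|/m.\tag3$$
If $\hat n_b<m/2$, the left side is at most $\omega$ and $\beta_b\ge1/2$, so (3) holds.

Otherwise split $\hat S_b$ into $S=\hat S_b\cap S_a$, with $a=a(b)$, and $R_b$. Since $W\mathbf 1_{S_a}=0$,
$$\|W\mathbf 1_S\|^2\le\omega|S|(1-|S|/n_a)\le\omega\hat n_b\beta_b.$$
Cutting $R_b$ into at most $3\hat n_b/m$ sets of size at most $m$ gives $\|W\mathbf 1_{R_b}\|^2\le3\omega\hat n_b|R_b|/m$. This proves (3). Summing (3) over $b$ gives $\|W\hat\Pi\|_F^2\le8\omega T/m\le D^2T/8$.

The cost comparison reads $\|(y_1,\dots,y_n)(I-\hat\Pi)\|_F^2\le\|W\|_F^2$. Expanding it gives
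$$\sum_{i,j}\hat\Pi_{ij}\Big(\tfrac12D_{z_iz_j}^2-2\langle w_i,\mu_{z_j}-\mu_{z_i}\rangle\Big)\le\|W\hat\Pi\|_F^2.$$
For $x\ge D$ we have $x^2/2-2\zeta x\ge D^2/4-4\zeta^2\mathbf 1\{\zeta>D/8\}$. The rows of $\hat\Pi$ sum to 1, so $D^2T/4-4Z\le D^2T/8$. Hence $h\le T\le32\eta m<m/2$.

*Step 2.* A true cluster missed by the map $b\mapsto a(b)$ would lie in $\bigcup R_b$, which has fewer than $m$ points. So this map is a bijection, and we relabel to make it the identity. The set $\mathcal E=\{i:\hat z_i\ne z_i\}$ then has size $h$, and every $\hat n_a\ge m/2$.

Write $D_i=D_{z_i\hat z_i}$, and let $\hat\mu_a$ be the mean over $\hat S_a$. The sum $\sum_i\|y_i-\mu_{\hat z_i}\|^2$ equals the cost of $\hat z$ plus $\sum_a\hat n_a\|\hat\mu_a-\mu_a\|^2$. Therefore
$$\sum_{\mathcal E}(D_i^2-2\zeta_iD_i)\le\sum_a\hat n_a\|\hat\mu_a-\mu_a\|^2.\tag4$$
Also,
$$\hat n_a(\hat\mu_a-\mu_a)=\sum_{i\in\hat S_a\setminus S_a}(\mu_{z_i}-\mu_a)+W(\mathbf 1_{\hat S_a}-\mathbf 1_{S_a}).$$
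Each set $\hat S_a\triangle S_a$ has size at most $h\le m$, and these sizes sum to $2h$. By Cauchy–Schwarz, the right side of (4) is at most
$$\frac2m\Big(2h\sum_{\mathcal E}D_i^2+4\omega h\Big)\le136\eta\sum_{\mathcal E}D_i^2.$$
Thus $\eta D^2h\le\sum_{\mathcal E}\big(2\zeta_iD_i-(1-137\eta)D_i^2\big)$. Each summand is at most $2\zeta_i^2$, and is nonpositive unless $\zeta_i>(1-137\eta)D/2$. ∎

## 4. From margins to risk

We use the following standard facts.

**(F1)** A $q\times s$ matrix $A$ with independent sub-Gaussian columns satisfies $\|A\|^2\le C(q+s+x)$ with probability at least $1-e^{-x}$, by the usual net argument [V, §4.4]. If its entries are i.i.d. $N(0,1)$, all eigenvalues of $(A^TA)^{1/2}$ are within $\sqrt s+x$ of $\sqrt q$ with probability at least $1-2e^{-x^2/2}$ [DS].

**(F2)** If $\xi$ is sub-Gaussian and $Q$ is a fixed projection of rank $\kappa$, then $\mathbb P(\|Q\xi\|>\sqrt\kappa+x)\le e^{-x^2/2}$ [HKZ].

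**(F3)** A uniform point on the sphere of radius $\sqrt N$ in $\mathbb R^N$ is sub-Gaussian.

**(F4)** A 1-Lipschitz function of a standard Gaussian vector exceeds its mean by $x$ with probability at most $e^{-x^2/2}$. For Haar measure on $SO(N)$ with the Frobenius metric and $N\ge3$, the bound is $e^{-cNx^2}$ [M, Theorem 5.17].

**(F5)** Let $\xi$ be sub-Gaussian, and fix a vector $g$ and nested projections $0=P_0,\dots,P_p=I$. With probability at least $1-2e^{-x^2/2}$,
$$\max_r|\langle\xi,(I-P_r)g\rangle|\le C\|g\|(1+x).$$
This is Dudley's tail bound [V, Theorem 8.1.6]. Indeed, $\|(P_r-P_{r'})g\|^2=\big|\|P_rg\|^2-\|P_{r'}g\|^2\big|$, so the index set is covered by $1+u^{-2}$ balls of radius $u\|g\|$.

**(F6)** Suppose $\mathbb P(V>x_0+x)\le Ae^{-x^2/2s^2}$ for all $x\ge0$, and $u\ge\max(2x_0,s)$. Integrating the tail gives
$$\mathbb EV^2\mathbf 1\{V>u\}\le5Au^2e^{-(u-x_0)^2/2s^2}.$$

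Note that $\log(en/m)\le\log k+M/m$. By (F1) and a union bound, for a fixed projection $Q$ of rank $q$,
$$\|QE\|_{\mathcal S}^2\le C(q+M+m\log k+t)\quad\text{with probability at least }1-e^{-t}/8.\tag5$$

Now suppose that $\min D_{ab}\ge D$ and $\|W\|_{\mathcal S}^2\le\eta mD^2$ on an event $F$. Suppose also that $\mathbb P(F,\ \zeta_i>x_0+x)\le3ke^{-x^2/2s^2}$ for all $i$ and $x\ge0$, where $x_0,s\le D/8$. Lemma 6 and (F6) give
$$\mathbb E\ell\le\mathbb P(F^c)+\mathbb P(F,\ Z>\eta mD^2)+\frac{Ck}\eta\exp\Big(-\frac{((1-137\eta)D-2x_0)^2}{8s^2}\Big).\tag6$$

Write $\theta_{ab}=\theta_b-\theta_a$, $\Delta_{ab}=\|\theta_{ab}\|$ and $u_{ab}=\theta_{ab}/\Delta_{ab}$.

**Lemma 7.** Let $\delta\le c$ and $\delta^2\Delta^2\ge\log(en/m)+t/m$. For each $i\in S_a$ and $b\ne a$, let $g_{ib}$ be a random vector of norm at most 1 that is independent of $\xi_i$. Let $\chi_{ib}\ge0$ satisfy $\mathbb P(\chi_{ib}>x)\le2e^{-x^2/2}$. Suppose that, on an event $F$ with $\mathbb P(F^c)\le e^{-t}/2$,
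$$D_{ab}\ge(1-\delta)\Delta,\qquad\|W\|_{\mathcal S}^2\le\delta^2m\Delta^2,\qquad\|g_{ib}-u_{ab}\|\le0.01,$$
$$\zeta_{ib}\le(1+\delta)\langle\xi_i,g_{ib}\rangle_++\delta(\Delta+\chi_{ib}).\tag7$$
Then (1) holds.

**Proof.** We apply (6) with $\eta=\delta$, $D=(1-\delta)\Delta$, $x_0=\delta\Delta$ and $s=1+2\delta$. Since $\log(Ck/\delta)\le C\delta\Delta^2$, the last term of (6) is at most $\exp(-(1-C\delta)\Delta^2/8)$. It remains to control $Z$.

On $F$ we have $\zeta_i\le A_i+B_i$, where
$$A_i=2\max_b\langle\xi_i,u_{ab}\rangle_+,\qquad B_i=\delta\Delta+\max_b\big(2\langle\xi_i,g_{ib}-u_{ab}\rangle_++\delta\chi_{ib}\big).$$
Thus $Z\le4Z_A+4Z_B$, where $Z_A=\sum A_i^2\mathbf 1\{A_i>D/16\}$ and $Z_B$ is defined likewise.

The $A_i$ are independent, with $\mathbb P(A_i>x)\le ke^{-x^2/8}$. Integrating this tail gives
$$\mathbb Ee^{Z_A/16}\le\big(1+2ke^{-D^2/4096}\big)^n\le e^m.$$
Hence $\mathbb P(Z_A>\delta mD^2/8)\le\exp(m-\delta mD^2/128)\le e^{-t}/2$.

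Next, $\mathbb P(F,\ B_i>\delta\Delta+0.03x)\le3ke^{-x^2/2}$, and $D/16-\delta\Delta\ge0.06\Delta$. By (F6) and Markov's inequality,
$$\mathbb P(F,\ Z_B>\delta mD^2/8)\le\frac{Cnk}{\delta m}e^{-2\Delta^2}\le e^{-\Delta^2}.$$
Finally, $e^{-t}\le e^{-n}+e^{-\Delta^2}$. The terms $e^{-\Delta^2}$ are absorbed by increasing $C$ in (1). ∎

## 5. Proof of Theorem 3

In each case we verify Lemma 7 with $C\delta$ in place of $\delta$. Its numerical hypothesis follows from the definition of $\varepsilon$.

Let $\Pi$ project onto the span of the vectors $\mathbf 1_{S_a}$. Put $N=n-k\ge n/2$, $B=X\Pi$ and $E_\perp=X(I-\Pi)=E(I-\Pi)$. For $i\in S_a$ and $b\ne a$, put
$$d=\frac{\mathbf 1_{S_b}}{n_b}-\frac{\mathbf 1_{S_a}}{n_a},\qquad v=Xd,\qquad v'=v+\frac{\xi_i}{n_a}.$$
Then $\|d\|^2\le2/m$, and $v'$ is independent of $\xi_i$. If $K$ is the Gram matrix of the embedded points, then
$$D_{ab}^2=d^TKd,\qquad D_{ab}\zeta_{ib}=e_i^T(I-\Pi)Kd,\qquad W^TW=(I-\Pi)K(I-\Pi).\tag8$$
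Let $\bar\xi_a$ be the mean noise on $S_a$. For any matrix $A$, the definition of $\|\cdot\|_{\mathcal S}$ gives
$$\|A\bar\xi_a\|,\ \|A(v-\theta_{ab})\|,\ \|A(v'-\theta_{ab})\|\le\frac{2\|AE\|_{\mathcal S}}{\sqrt m},\qquad\|AE_\perp\|_{\mathcal S}\le2\|AE\|_{\mathcal S}.\tag9$$
A subscript $-i$ deletes the $i$th column or coordinate. With $f=\mathbf 1_{S_a\setminus\{i\}}/(n_a-1)\in\mathbb R^{n-1}$,
$$X_i=X_{-i}f-E_{-i}f+\xi_i,\qquad\|f\|^2\le2/m.\tag{10}$$
Below, a normalised zero vector is taken to be zero.

### Case (a)

Let $Q$ project onto the span of the centres. Let $\hat P$ and $P$ be the leading rank-$\kappa$ left singular projections of $X$ and $X_{-i}$. Up to an isometry, $y_i=\hat PX_i$. By (F1) and (5), we may take $F$ to be the event
$$\|E\|\le C\lambda/\rho,\qquad\|QE\|_{\mathcal S}\le C\sqrt{\varepsilon m}\,\Delta,\qquad\|E\|_{\mathcal S}\le C\rho\sqrt{\varepsilon m}\,\Delta.$$
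Work on $F$. Since $m\ge2$, we have $\Theta_{-i}\Theta_{-i}^T\succeq\frac12\Theta\Theta^T$. Weyl's inequality gives $\sigma_\kappa(X)\ge\sigma_\kappa(X_{-i})\ge\lambda/2$ and $\sigma_{\kappa+1}(X_{-i})\le\|E\|$. As $(I-Q)X=(I-Q)E$, it follows that
$$\|\hat P-Q\|,\ \|P-Q\|\le C/\rho,\qquad\|\hat PE\|_{\mathcal S},\ \|PE\|_{\mathcal S}\le C\sqrt{\varepsilon m}\,\Delta.$$
By Pythagoras, $\|\hat P\theta_{ab}\|$ and $\|P\theta_{ab}\|$ equal $(1-O(\rho^{-2}))\Delta_{ab}$. So (9) yields:

* $D_{ab}=\|\hat Pv\|$ and $\|Pv'\|$ both equal $(1+O(\delta))\Delta_{ab}$;
* $\|W\|_{\mathcal S}^2\le C\varepsilon m\Delta^2$;
* $\|v'\|\le C(1+\rho\sqrt\varepsilon)\Delta_{ab}$;
* $g_{ib}:=Pv'/\|Pv'\|$, which is independent of $\xi_i$, is within $0.01$ of $u_{ab}$.

It remains to prove (7). Put $\chi=(\|P\xi_i\|-\sqrt\kappa)_+$, which has the required tail by (F2). Apply Theorem 1 with $Y=X_{-i}$, $y=X_i$ and $r=\kappa$. (If $\kappa=p$, then $\hat P=P$ and (11) below is trivial.) By (10), $\|y_\perp\|\le3\|E\|$, so $\gamma\le1/2$. Again by (10), and since $\kappa/\lambda^2\le k/n\le1/m$,
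$$\sqrt L\le\|f\|+\frac2\lambda\big(\|E\|\|f\|+\|P\xi_i\|\big)\le C\Big(\frac1{\sqrt m}+\frac\chi\lambda\Big).$$
Hence
$$\|\hat P-P\|\le\frac C\rho\Big(\frac1{\sqrt m}+\frac\chi\lambda\Big).\tag{11}$$
The identity $\hat P-P=\hat P(\hat P-P)+(\hat P-P)P$ gives $|\langle\xi_i,(\hat P-P)v'\rangle|\le\|\hat P-P\|\,J$, where $J=\|\hat P\xi_i\|\|v'\|+\|\xi_i\|\|Pv'\|$. The estimates above bound $J$ in two ways:
$$J\le C\rho\sqrt{\varepsilon m}\,\Delta\Delta_{ab},\qquad J\le C(\lambda/\rho)(1+\rho\sqrt\varepsilon)\Delta_{ab}.$$
Use the first bound with the first term of (11), and the second bound with the second term. This gives
$$|\langle\xi_i,(\hat P-P)v'\rangle|\le C\delta(\Delta+\chi)\Delta_{ab}.$$
Since $\langle\xi_i,\hat Pv\rangle\le\langle\xi_i,\hat Pv'\rangle$, we obtain
$$D_{ab}\zeta_{ib}=\langle\xi_i-\bar\xi_a,\hat Pv\rangle\le\langle\xi_i,Pv'\rangle+C\delta(\Delta+\chi)\Delta_{ab}.$$
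Dividing by $D_{ab}$ gives (7). ∎

### A common reduction for (b) and (c)

In both cases $K=G-H$ with $0\preceq H\preceq G$. By (5) or (F1), we may include in $F$ the event $\|E\|_{\mathcal S}^2\le C\varepsilon m\Delta^2$. By (8) and (9), $\|W\|_{\mathcal S}^2\le C\varepsilon m\Delta^2$. We claim that it suffices to prove, on $F$,
$$d^THd\le C\varepsilon\Delta^2,\qquad|e_i^T(I-\Pi)Hd|\le C\sqrt\varepsilon\,\Delta(\Delta+\chi_{ib}),\tag{12}$$
with $\chi_{ib}$ as in Lemma 7.

Indeed, by (9) and the first inequality, $\|v\|$, $\|v'\|$ and $D_{ab}$ all equal $(1+O(\sqrt\varepsilon))\Delta_{ab}$. Moreover,
$$e_i^T(I-\Pi)Gd=\langle\xi_i-\bar\xi_a,v\rangle\le\langle\xi_i,v'\rangle+C\sqrt\varepsilon\,\Delta\Delta_{ab}.$$
So Lemma 7 applies with $g_{ib}=v'/\|v'\|$.

### Case (b)

Here $H=X^T(I-\hat P)X$, where $\hat P$ is the leading rank-$r$ projection of $XX^T=BB^T+E_\perp E_\perp^T$. By (F1), we may include in $F$ the event
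$$\|E_\perp E_\perp^T-NI\|\le\Lambda:=C\big(\sqrt{n(p+t)}+p+t\big).$$
Since $\operatorname{rank}B\le r$, every unit vector $u$ in the range of $I-\hat P$ satisfies
$$\|B^Tu\|^2+N-\Lambda\le u^TXX^Tu\le N+\Lambda.$$
This cancellation of isotropic noise goes back to [VW]. As $v=Bd$, it gives $d^THd=\|(I-\hat P)v\|^2\le4\Lambda/m$.

Considering $p\le n$ and $p>n$ separately shows that $(1+p/n)\Lambda\le C\varepsilon m\Delta^2$. This proves the first half of (12). It also shows that the vector $x:=(I-\Pi)Hd=E_\perp^T(I-\hat P)v$ satisfies
$$\|x\|^2\le4(N+\Lambda)\Lambda/m\le CN\varepsilon\Delta^2.$$

We now use rotation invariance, as in [LZZ, Lemma 4.4]. If an orthogonal matrix $O$ fixes the range of $\Pi$ pointwise, then $XO$ has the same law as $X$. Replacing $X$ by $XO$ replaces $x$ by $O^Tx$. By (F3), $\chi_{ib}=\sqrt N|x_i|/\|x\|$ has the required tail. This proves the second half of (12). ∎

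### Case (c)

Put $\tau=\hat\lambda_{k+1}^2$ and $\tau_0=C(n+p)$, and let $F=\{\|E\|^2\le\tau_0\}$. On $F$ we have $\tau\le\tau_0$. If $\tau=0$, then $H=0$. Otherwise
$$K=(G-\tau I)_+,\qquad H=X^T\phi_\tau(XX^T)X,\qquad\|H\|\le\tau_0.$$
Thus $d^THd$, $|e_i^T\Pi Hd|$ and $|H_{ii}d_i|$ are all at most $2\tau_0/m=C\varepsilon\Delta^2$.

What remains of $e_i^THd$ is $\langle\phi_\tau(XX^T)X_i,\,X_{-i}d_{-i}\rangle$. By Theorem 2, its absolute value is at most
$$\max_r|\langle X_i,(I-P_r)g\rangle|,\qquad g=\phi_{\tau_0}(X_{-i}X_{-i}^T)X_{-i}d_{-i},$$
where the $P_r$ are the leading projections of $X_{-i}$. The data-dependent threshold $\tau$ has disappeared, and $g$ and all the $P_r$ are independent of $\xi_i$. Since $x\phi_{\tau_0}(x)\le\tau_0$, we have $\|g\|^2\le2\tau_0/m$.

Insert (10) for $X_i$. Each of its first two terms contributes at most $\tau_0\|f\|\|d\|\le2\tau_0/m$. By (F5), the term $\xi_i$ contributes at most $C\sqrt{\tau_0/m}\,(1+\chi_{ib})$, with $\chi_{ib}$ as required. This proves (12). ∎

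## 6. Proof of Theorem 4

When $p/m\gtrsim\Delta^2$, the effect of $H$ on the margins need not be negligible. We show instead that soft thresholding cannot increase their mean square.

Fix $\tau_0=C(n+p)$. Put $\tilde\tau=\min(\hat\lambda_{k+1}^2,\tau_0)$, $\tilde K=(G-\tilde\tau I)_+$ and $V=\|(I-\Pi)\tilde Kd\|$. For Gaussian noise, $E_\perp$ is independent of $B$.

**Lemma 8.** We have $\mathbb E[V^2\mid B]\le N\|v\|^2$. For fixed $B$, the function $E_\perp\mapsto V$ is $(\|v\|+4\sqrt{\tau_0}\|d\|)$-Lipschitz in Frobenius norm.

**Proof.** Condition on $B$. Let $x_1,\dots,x_k$ be an orthonormal basis of the range of $\Pi$ consisting of eigenvectors of $B^TB$. Put $K^-=(\tilde\tau I-G)_+$, so that $\tilde K-K^-=G-\tilde\tau I$ and $\tilde KK^-=0$.

The vectors $\Pi\tilde Kx_j$ and $\Pi K^-x_j$ differ by a multiple of $x_j$, and both have a nonnegative component along $x_j$. So their inner product is nonnegative. Since $\tilde Kx_j\perp K^-x_j$, the vectors $(I-\Pi)\tilde Kx_j$ and $(I-\Pi)K^-x_j$ have nonpositive inner product. Their difference is $E_\perp^TBx_j$. Hence
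$$\mathbb E\|(I-\Pi)\tilde Kx_j\|^2\le\mathbb E\|E_\perp^TBx_j\|^2=N\|Bx_j\|^2.$$

Let $J=I-2x_jx_j^T$. Let $R$ be the reflection of $\mathbb R^p$ along $Bx_j$, or the identity if $Bx_j=0$. The vectors $Bx_l$ are mutually orthogonal, so $B+RE_\perp=R(B+E_\perp)J$.

The measure-preserving map $E_\perp\mapsto RE_\perp$ therefore sends $\tilde K$ to $J\tilde KJ$. It changes the sign of $(I-\Pi)\tilde Kx_j$ and fixes $(I-\Pi)\tilde Kx_l$ for $l\ne j$. So all cross terms have mean zero, and
$$\mathbb EV^2\le N\sum_j\langle d,x_j\rangle^2\|Bx_j\|^2=N\|v\|^2.$$

For the Lipschitz bound, let $\tilde X$ be $X$ with its singular values clipped at $\sqrt{\tilde\tau}$. Then
$$(I-\Pi)\tilde Kd=E_\perp^Tv-(I-\Pi)\tilde X^T\tilde Xd.$$
Clipping at a fixed level is the Frobenius projection onto a convex set, so it is 1-Lipschitz. The level $\sqrt{\tilde\tau}$ is also 1-Lipschitz in $X$. Thus $X\mapsto\tilde X$ is 2-Lipschitz from Frobenius norm to operator norm. Since $\|\tilde X\|\le\sqrt{\tau_0}$, the claim follows. ∎

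**Proof of Theorem 4.** Put $\eta=\sqrt\varepsilon$ and $\nu=n+\sqrt{np}$. Let $Q$ project onto the span of the centres. By (F1), with probability at least $1-e^{-n}$,
$$\|E^TE-pI\|\le C\nu,\qquad\|QE\|^2\le Cn,\qquad\|E\|^2\le\tau_0.$$
On this event, $G\succeq E^T(I-Q)E\succeq(p-C\nu)I$ and $\hat\lambda_{k+1}^2\le\|E\|^2\le p+C\nu$. So $K=\tilde K$, and $H=G-K$ satisfies $\|H-pI\|\le C\nu$. By (8),
$$\|W\|^2\le C\nu,\qquad\|v\|^2=(1+O(\eta))\Delta_{ab}^2+p\|d\|^2,\qquad D_{ab}^2=(1+O(\eta))\Delta_{ab}^2.$$
By Lemma 8 and (F4), outside a further event of probability at most $k^2e^{-\varepsilon n}$, all pairs $a\ne b$ satisfy
$$V\le\sqrt N\|v\|+\sqrt{2\varepsilon n}\,\big(\|v\|+4\sqrt{\tau_0}\|d\|\big)\le(1+C\eta)\sqrt{N(\Delta_{ab}^2+2p/m)}.$$

Set
$$D=(1-C\eta)\Delta,\qquad s=(1+C\eta)\sqrt{1+\frac{2p}{m\Delta^2}},\qquad h_{ab}=\frac{(I-\Pi)Kd}{D_{ab}}.$$
Let $F$ be the event that $\|W\|^2\le\eta mD^2$ and that $D_{ab}\ge D$ and $\|h_{ab}\|\le s\sqrt N$ for all pairs. We have shown that $\mathbb P(F^c)\le e^{-n}+k^2e^{-\sqrt n}$. Also, by the definition of $\varepsilon$,
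$$\frac{D^2}{s^2}=(1-O(\eta))\frac{\Delta^4}{\Delta^2+2p/m}\ge\frac{cn}{m\varepsilon}.\tag{13}$$

Replace $X$ by $XO$, where $O$ is an independent Haar rotation fixing the range of $\Pi$ pointwise. This preserves the law of $X$ and the event $F$. Conditionally on $X\in F$, we now have $\zeta_{ib}=\langle Oe_i,h_{ab}\rangle$. By (F3), $\mathbb P(\zeta_i>x)\le ke^{-x^2/2s^2}$.

The function $\Psi(O)=\big(\sum_i(\zeta_i-D/16)_+^2\big)^{1/2}$ is $s\sqrt N$-Lipschitz, and $Z\le4\Psi^2$. By (F6) and (13),
$$\mathbb E\Psi^2\le nkD^2e^{-D^2/(512s^2)}\le\eta mD^2/16.$$
By (F4) and (13), it follows that $\mathbb P(F,\ Z>\eta mD^2)\le\exp(-c\eta mD^2/s^2)\le e^{-n}$.

Apply (6) with $x_0=0$. By (13), the factor $Ck/\eta$ is absorbed into the exponent. Since $n^{-1/2}\le c$, we have $2e^{-n}+k^2e^{-\sqrt n}\le e^{-\sqrt n/2}$. ∎

## 7. Proof of Proposition 5

Let $n=2m$. If some $y_i$ is strictly closer to the other cluster's mean than to its own, then $z$ does not minimise the $k$-means cost, and so $\ell\ge1/n$. We show that this happens with probability at least $1/6$.

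**(a)** Take $p=5m+2$, $\theta_1=\alpha e_1+2e_2$ and $\theta_2=-2\alpha e_1+e_2$, with $\Delta^2=9\alpha^2+1=\sqrt n$. Put $q=\sqrt{5m}$. Then $\lambda=q$, so $\rho\ge1/2$.

With probability $1/n$, let $\xi_i$ be a uniform sign vector on the last $5m$ coordinates. Otherwise let $\xi_i=0$. This noise is sub-Gaussian. With probability at least $1/(2e)>1/6$, exactly one $\xi_i$ is nonzero and its index lies in $S_2$.

On this event, in the basis $(e_1,e_2,\xi_i/q)$ of the span of the data,
$$XX^T=q^2I+q\begin{pmatrix}q(\alpha^2-1)&0&-2\alpha\\0&0&1\\-2\alpha&1&0\end{pmatrix}.$$
Let $\mu\le-1$ be the least eigenvalue of the last matrix, with unit eigenvector $u$. The first row gives $\alpha u_1=O(|u_3|/q)$. The other two rows give $u_3=\mu u_2$ and $\mu^2-1=O(|\mu|/q)$. So, up to sign, $u\to(0,1,-1)/\sqrt2$ and $\alpha u_1\to0$.

The rank-two projection discards exactly the direction $u$. With $\bar X_a$ denoting the raw cluster means,
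$$\begin{aligned}\|y_i-\mu_1\|^2-\|y_i-\mu_2\|^2&=\|X_i-\bar X_1\|^2-\|X_i-\bar X_2\|^2-\langle u,\bar X_2-\bar X_1\rangle\langle u,2X_i-\bar X_1-\bar X_2\rangle\\&\le\Delta^2+10-(1+o(1))q<0.\end{aligned}$$
Here we used $\bar X_2-\bar X_1=(-3\alpha,-1,q/m)$ and $2X_i-\bar X_1-\bar X_2=(-3\alpha,-1,2q-q/m)$.

**(b)** Put $\nu=\sqrt{np}$. Take $\theta_1=\alpha e_1$ and $\theta_2=\beta e_2$, with $m\beta^2=100\nu$ and $\alpha^2+\beta^2=\Delta^2$. Then $n\ll\nu\ll p\ll m\alpha^2$. All statements below hold with probability tending to 1.

Let $x_a=\mathbf 1_{S_a}/\sqrt m$, so that $d=(x_2-x_1)/\sqrt m$. Let $R_1,R_2\in\mathbb R^n$ be the first two rows of $X$, and write
$$G-pI=R_1R_1^T+R_2R_2^T+A.$$
Then $R_1=\sqrt m\,\alpha(x_1+o(1))$ and $R_2=10\sqrt\nu\,(x_2+o(1))$, and (F1) gives $\|A\|\le3\nu$. The independence of $E_\perp$ and $B$ gives
$$\|(I-\Pi)Ax_2\|\sim\nu,\qquad\|(I-\Pi)Gd\|\sim\sqrt n\,\|v\|\sim\sqrt n\,\Delta.$$

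By the Davis–Kahan and Weyl inequalities, $\hat v_1=x_1+o(1)$ up to sign, and the second eigenvalue $\mu$ of $G-pI$ lies in $[96\nu,104\nu]$. All later eigenvalues lie in $[-3\nu,3\nu]$. Let $\Pi'=\Pi+o(1)$ be the projection onto the span of $R_1$ and $R_2$. The eigenvalue equation gives
$$\mu(I-\Pi')\hat v_2=(I-\Pi')A\hat v_2.$$
Thus $\|(I-\Pi')\hat v_2\|\le1/32$. Since $\hat v_2\perp\hat v_1$, we get $\|\hat v_2-x_2\|\le1/20$ up to sign. Substituting this back gives $\|(I-\Pi')\hat v_2\|\ge1/130$. Hence $\hat Q=\hat v_1\hat v_1^T+\hat v_2\hat v_2^T$ satisfies $\|(I-\Pi)\hat Qd\|\ge1/(150\sqrt m)$.

Since $\|K-G+p(I-\hat Q)\|\le3\nu=o(p)$,
$$\|(I-\Pi)Kd\|\ge\frac{(1-o(1))\,p}{150\sqrt m}-2\sqrt n\,\Delta\ge10\sqrt n\,\Delta.$$
The direction of this vector is uniform in the range of $I-\Pi$. The largest coordinate on $S_1$ of such a uniform unit vector is $(1+o(1))\sqrt{2\log n/n}$. So some $i\in S_1$ has $D_{12}\zeta_{i2}\ge10\Delta\sqrt{\log n}=\Delta^2$. As $D_{12}^2\le\|v\|^2<2\Delta^2$, this gives $\zeta_{i2}>D_{12}/2$. ∎
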